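\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\hl}{\underline{h}}
\newcommand{\hu}{\overline{h}}
\newcommand{\xl}{\underline{x}}
\newcommand{\xu}{\overline{x}}

\begin{document}
\title{Exactly optimal designs for detecting heteroscedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to choose $n$ runs of a non-linear Gaussian regression
so that a test of homoscedasticity has the largest power. Lanteri,
Leorato, L\'opez-Fidalgo and Tommasi showed that equal weights at the
extremes of the variance function maximize the asymptotic noncentrality
parameter. We maximize the power itself, over all designs and all tests,
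for a fixed sample size, any level and any size of the effect. For a
specified variance function and under a rank condition on the mean, the
optimum is an $F$-test on a two-point design. As $n$ grows, its weights
tend to the KL-optimum weights in reverse order. For a log-linear variance
with an effect of unknown sign, equal weights and the likelihood ratio
test are exactly maximin for every even $n\ge4$, if the mean is known or
unrestricted. For any other mean function they lose at most two runs, and
this number cannot be lowered.
\end{abstract}

\section{Introduction}
Designs for testing are usually compared through a noncentrality
parameter. For hypotheses on the mean of a Gaussian linear model, this
parameter and the degrees of freedom determine the power of the $F$-test.
See \citet{Kiefer}, \citet{Wiens} and \citet{SD} for power-based designs
in that setting. For hypotheses on the variance, the noncentrality
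parameter describes the power only in the limit.

Consider independent observations
\begin{equation}\label{model}
y_i=\mu(x_i;\beta)+\varepsilon_i,\qquad
\varepsilon_i\sim N\big(0,\sigma^2h(x_i;\gamma)\big),\qquad i=1,\dots,n,
\end{equation}
where the $x_i$ are chosen in a compact set $\mathcal X$, the function $h$
is positive and continuous, and $h(\cdot;\gamma_0)\equiv1$. The null
hypothesis is $\gamma=\gamma_0$, and $\beta$ and $\sigma>0$ are nuisance
parameters.

Write $h=h(\cdot;\gamma_1)$ for a non-constant alternative. Let $\xl$ and
$\xu$ be points where it attains its minimum $\hl$ and its maximum $\hu$,
and put $b=\hu/\hl$ and $\delta=\log b$. \citet{LLLT} showed that a design
which is optimum for the KL-criterion of \citet{LTT} is supported at these
two points, with weight
\begin{equation}\label{omega}
\omega=\frac{b}{b-1}-\frac1{\log b}>\frac12\qquad\text{at }\xl .
\end{equation}
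Their main result (Theorems 6 and 7 and Corollary 2) concerns
$\gamma_1=\gamma_0+\lambda/\sqrt n$. If $h$ is smooth and $\xl,\xu$ do not
move with $\gamma_1$, these designs converge to the equally weighted one,
which maximizes the noncentrality parameter of the likelihood-based tests.
Finite samples are examined there by simulation. We know of no earlier
finite-sample optimality theorem for this design problem.

Here we prove such theorems. For a given linear design, the best invariant
test against one alternative is known from \citet{King} and \citet{EK}.
Comparing two extreme groups by an $F$-test goes back to \citet{GQ}. We
optimize the design and the test together. The main difficulty is the
two-sided problem, which is the one addressed by the likelihood ratio
test. Theorem \ref{th:two} turns the asymptotic optimality of equal
weights into an exact statement, and Corollary \ref{cor} deduces from it
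a local result for all smooth variance functions.

Section \ref{s2} treats a specified alternative and compares the optimal
weights with (\ref{omega}). Section \ref{s3} treats two-sided
alternatives. Section \ref{s4} returns to the three examples of
\citet{LLLT}. The proofs are in the Appendix.

\section{Exact power and the KL-optimum design}\label{s2}
A design is a list $d=(x_1,\dots,x_n)$, fixed before the experiment. A
possibly randomized test $\phi$ has level $\alpha\in(0,1)$ if its null
rejection probability is at most $\alpha$ for all $\beta,\sigma$. The
\emph{guaranteed power} of $d$ against a set $\mathcal H$ of variance
functions is
\[
\eta(d;\mathcal H)=\sup_{\phi\text{ of level }\alpha}\
\inf_{h\in\mathcal H}\ \inf_{\beta,\sigma}\ \E_{\beta,\sigma,h}\,\phi .
\]
Tests are not required to be invariant or unbiased.

For $A,B>0$, let $T_{A,B}=\log(G_A/G_B)$, where the numerator and the
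denominator are independent gamma variables with shapes $A$ and $B$ and
unit scale. Its density is
\[
f_{A,B}(t)\propto e^{At}(1+e^t)^{-(A+B)} .
\]
Take $n_u$ runs at $\xu$ and $n_l$ at $\xl$, and let $SS_u,SS_l$ be the
sums of squares about the two group means. Whatever the mean function,
\begin{equation}\label{F}
\log(SS_u/SS_l)\sim T_{(n_u-1)/2,\,(n_l-1)/2}+\theta ,
\end{equation}
where $\theta$ is the logarithm of the variance ratio. If the mean is
known, we centre at the true means and gain one degree of freedom in each
group.

Let $\pi_N(r)$ be the power at $\theta=\delta$ of the one-sided $F$-test
with $r$ and $N-r$ degrees of freedom:
\[
\pi_N(r)=\Prob\big(b\,F_{r,N-r}>F_{r,N-r;1-\alpha}\big),\qquad
P_N=\max_{1\le r\le N-1}\pi_N(r).
\]
Let $r_N^*$ be any maximizing integer. We use the following rank
condition.
\begin{description}
\item[(R)] Whenever $h(x)\ne h(x')$, there is an interior parameter value
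$\beta_*$ at which $\mu$ is differentiable in $\beta$, at every point of
$\mathcal X$, and $\nabla\mu(x;\beta_*)$, $\nabla\mu(x';\beta_*)$ are
linearly independent.
\end{description}
It holds for every linear model with an intercept and all first-order
terms, for $\beta_0e^{\beta_1x}$, and for the Michaelis--Menten model on a
positive domain.

\begin{thm}\label{th:one}
Let $n\ge4$ and $0<\alpha<1$.
\begin{enumerate}
\item[(a)] For every mean function, $P_{n-2}\le\sup_d\eta(d;h)\le P_n$.
The upper bound is attained if the mean is known.
\item[(b)] Under (R), $\max_d\eta(d;h)=P_{n-2}$. The maximum is attained
by the one-sided $F$-test with $r^*_{n-2}+1$ runs at $\xu$ and the others
at $\xl$. Every optimal design is supported on the set where
$h\in\{\hl,\hu\}$.
\end{enumerate}
\end{thm}

Thus the KL-criterion finds the right support for every sample size, and
the exact design is obtained by comparing $n-3$ values of the $F$
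distribution. The weights behave differently.

\begin{thm}\label{th:weights}
\begin{enumerate}
\item[(a)] For $r<N/2$, the difference $\pi_N(N-r)-\pi_N(r)$ has the sign
of $\pi_N(r)-(1-\alpha)$. Hence $r_N^*\ge N/2$ if $P_N>1-\alpha$, and
$r_N^*\le N/2$ if $P_N<1-\alpha$.
\item[(b)] If $\alpha$ and $b$ are fixed, then $r_N^*/N\to\omega$.
\item[(c)] If $\alpha$ is fixed and $\sqrt N\log b$ has a finite positive
limit, then $r_N^*/N\to1/2$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark 1.} In (b) the weight $\omega$ goes to $\xu$, whereas
(\ref{omega}) gives it to $\xl$. By (a), a two-point design that favours
$\xl$ is improved by exchanging its weights precisely when the power of
its $F$-test exceeds $1-\alpha$.

\section{Exact optimality of equal weights}\label{s3}
In the log-linear model $h(x;\gamma)=\exp\{\gamma^Tg(x)\}$, the
alternatives $\pm\gamma_1$ have variance functions $h$ and $1/h$. We
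therefore consider $\mathcal H=\{h,1/h\}$, with $h$ arbitrary.

For even $n$, call a design \emph{balanced} if $h=\hl$ at half of its runs
and $h=\hu$ at the other half. Let $d_0$ be the balanced design on $\xl$
and $\xu$. On $d_0$, with the two means free or known, the likelihood
ratio statistic of the log-linear model is
$n\log\cosh\{\frac12\log(SS_u/SS_l)\}$. With its exact critical value it
gives the equal-tailed $F$-test. For real $N>0$, the corresponding power
is
\[
\Pi_N=\Prob\big(|T_{N/4,N/4}+\delta|>k\big),\qquad\text{where }
\Prob\big(|T_{N/4,N/4}|>k\big)=\alpha .
\]
We call the mean \emph{unrestricted} if its values at distinct design
points are free parameters.

\begin{thm}\label{th:two}
Let $n\ge4$ be even, $0<\alpha<1$ and $b>1$.
\begin{enumerate}
\item[(a)] If the mean is known, then $\eta(d;h,1/h)\le\Pi_n$, with
equality if and only if $d$ is balanced.
\item[(b)] If the mean is unrestricted, then $\eta(d;h,1/h)\le\Pi_{n-2}$,
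with equality if and only if $d$ is balanced and has two support points.
\item[(c)] For every mean function,
\[
\Pi_{n-2}\le\eta(d_0;h,1/h)\le\sup_d\eta(d;h,1/h)\le\Pi_n .
\]
\end{enumerate}
The maxima in (a) and (b) and the lower bound in (c) are the powers of the
equal-tailed $F$-test on $d_0$.
\end{thm}

By (c), the balanced two-point design with $n+2$ runs is at least as good
as any design and test with $n$ runs. The power of the equal-tailed test
increases with $|\theta|$, so the theorem also holds for
$\mathcal H=\{h^\tau:|\tau|\ge1\}$.

The proof rests on two comparisons. The first replaces any design by a
two-point design with fractional group sizes.

\begin{thm}\label{th:dom}
Let $N$ be even and let $z_j\sim N(0,\sigma^2e^{\theta t_j})$,
$j=1,\dots,N$, be independent, with $t_j\in[0,1]$ not all equal. Put
$A=\frac12\sum_jt_j$ and $B=N/2-A$. For every scale-invariant test $\psi$
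there is a test $\chi$ on $\Real$ such that
\[
\E_\theta\,\psi(z)=\E\,\chi(T_{A,B}+\theta)\qquad
\text{for all }\theta\in\Real .
\]
\end{thm}

This resembles the de la Garza phenomenon \citep[see][]{Yang}, with the
ordering of experiments of \citet{Blackwell} in place of the ordering of
information matrices. The second comparison shows that unequal groups,
fractional or not, are strictly worse than equal ones.

\begin{thm}\label{th:bal}
Let $A\ne B$ be positive and $N=2(A+B)$. For all $0<\alpha<1$ and
$\delta>0$,
\[
\sup_{\chi:\ \E\chi(T_{A,B})\le\alpha}\ \min_{\theta=\pm\delta}
\E\,\chi(T_{A,B}+\theta)<\Pi_N ,
\]
where the supremum is over all tests.
\end{thm}

A smooth variance function is locally log-linear. This gives a version of
the main result of \citet{LLLT} for the actual power of all tests, with no
assumption on how the extreme points depend on $\gamma$.

\begin{cor}\label{cor}
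Let $h$ be twice continuously differentiable in $\gamma$ near $\gamma_0$,
with first and second derivatives bounded uniformly in $x$. Suppose that
$g(x)=\lambda^T\nabla h(x;\gamma_0)$ is not constant, and put
$h_\pm=h(\cdot;\gamma_0\pm\lambda/\sqrt n)$. Let $d_n$ have
$\lfloor n/2\rfloor$ runs at a minimizer of $g$ and the others at a
maximizer. Then, for every mean function and fixed $\alpha$,
\[
\sup_d\eta(d;h_+,h_-)-\eta(d_n;h_+,h_-)=O(n^{-1/2}).
\]
Both terms tend to the power of the chi-squared test with one degree of
freedom and noncentrality parameter $\zeta^*=(\max g-\min g)^2/8$.
\end{cor}

For exact optimality at all levels, the two alternatives must be
reciprocal.

\begin{prop}\label{pr:nec}
Let the mean be known. Let $h_+,h_-$ have extreme values
$h_\pm(\xl)=1$ and $h_\pm(\xu)=b^{\pm1}$. If $h_+h_-\not\equiv1$, then for
every sufficiently large even $n$ there are a level $\alpha$ and a
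three-point design $d$ with $\eta(d;h_+,h_-)>\eta(d_0;h_+,h_-)$.
\end{prop}

\section{Applications}\label{s4}
The examples of \citet{LLLT} have $\mathcal X=[0,1]$ and
$\mu(x;\beta)=\beta_0+\beta_1x$, so (R) holds.

\subparagraph*{Case 1} Let $h(x;\gamma)=e^{\gamma x}$ with $\gamma>0$.
Theorem \ref{th:one} applies with $\xl=0$, $\xu=1$ and $b=e^\gamma$. For
$n=8$, the designs with three and five runs at $1$ have powers
\[
\pi_6(2)=\Big\{1+\frac{\alpha^{-1/2}-1}{b}\Big\}^{-2},\qquad
\pi_6(4)=1-\big\{1+b\,[(1-\alpha)^{-1/2}-1]\big\}^{-2}.
\]
For $\alpha=0.05$ and $\gamma=2$ these are $0.463$ and $0.296$. The two
curves cross at power $1-\alpha$, as Theorem \ref{th:weights} requires.

If the sign of $\gamma$ is unknown, Theorem \ref{th:two}(c) applies. Its
allowance of two runs is sharp already in this model.

\begin{prop}\label{pr:sharp}
In Case 1, fix an even $n\ge6$, a level $\alpha$ and a real
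$\nu\in(0,n)$. There is a design $d$ with $n$ runs such that
$\eta(d;e^{\delta x},e^{-\delta x})>\Pi_\nu$ for all sufficiently large
$\delta$.
\end{prop}

\subparagraph*{Case 2} For
$h(x;\gamma)=1+0.1[\gamma x+\sin(2\pi\gamma x)]$ the extreme points move
with $\gamma$. Theorems \ref{th:one} and \ref{th:weights} are unaffected,
because the optimal group sizes and power depend on $h$ only through $b$.

\subparagraph*{Case 3} Let $h(x;\gamma)=1+\gamma_1x+\gamma_2x^2$ with
positive coefficients. By Theorem \ref{th:one}, every optimal design for a
specified alternative is supported at $0$ and $1$, and
$b=1+\gamma_1+\gamma_2$. The ${\rm D}_2$-optimum and uniform designs have
interior runs, so they are strictly suboptimal for this purpose at every
level and every $n\ge4$.

\section{Conclusions}
For a specified alternative and a mean satisfying (R), the design problem
has an exact solution with the support of the KL-optimum design. For
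reciprocal alternatives, the limiting KL-optimum design is itself the
exact solution when $n$ is even and the mean is known or unrestricted.

We have not identified the exact two-sided optimum for a general
parametric mean, for odd $n$, or for non-reciprocal alternatives.
Propositions \ref{pr:nec} and \ref{pr:sharp} show that it need not be a
balanced design. Theorem \ref{th:two}(c) and Corollary \ref{cor} bound the
loss from using equal weights. Randomized and sequential choices of the
design are not covered.

\appendix
\section*{Appendix: proofs and technical results}
For $f=f_{A,B}$ write $T=T_{A,B}$, $M=A+B$, $u=e^t/(1+e^t)$, and let $F$
be the distribution function. The score and the likelihood ratio satisfy
\begin{gather}
S:=-(\log f)'=Mu-A,\qquad MS'=(A+S)(B-S),\label{score}\\
L_\theta(t):=\frac{f(t-\theta)}{f(t)}
=e^{-A\theta}(1-u+ue^{-\theta})^{-M}.\label{LR}
\end{gather}
For $\theta\ne0$, $L_\theta$ is a strictly convex function of $u$, and so
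of $S$. It increases if $\theta>0$ and decreases if $\theta<0$.

If $A=B=N/4$, then $\Lambda=(L_\delta+L_{-\delta})/2$ is even and strictly
increasing in $|t|$. By the Neyman--Pearson lemma, the equal-tailed test
is the a.e.\ unique maximizer of the average power at $\pm\delta$.
Moreover $\Pi_N$ is a strictly concave function of $\alpha\in[0,1]$, equal
to $0$ at $0$ and to $1$ at $1$.

If $z\sim N(0,\operatorname{diag}(\kappa_1,\dots,\kappa_N))$, then
$z/\|z\|$ has density
\begin{equation}\label{dir}
\prod_j\kappa_j^{-1/2}\,\Big(\sum_j z_j^2/\kappa_j\Big)^{-N/2},
\qquad\|z\|=1,
\end{equation}
with respect to the uniform law on the sphere.

The first lemma removes the nuisance parameters. Put
$\mu_d(\beta)=(\mu(x_i;\beta))_i$ and $H=\operatorname{diag}(h(x_i))$.

\begin{lem}\label{lem:inv}
Let $\mathcal L$ be $\{0\}$, or a subspace of the range of the derivative
of $\mu_d$ at an interior point $\beta_*$. Let the columns of $Q$ be an
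orthonormal basis of $\mathcal L^\perp$. For each level-$\alpha$ test
$\phi$ there is a scale-invariant test $\psi$ that has level $\alpha$
under $N(0,I)$ and, for every $h$, has power at least
$\inf_{\beta,\sigma}\E_{\beta,\sigma,h}\phi$ under $N(0,Q^THQ)$.
\end{lem}
\begin{proof}
If $\mathcal L=\{0\}$, take any $\beta_*$. A subsequence of
$\phi_k(y)=\phi(\mu_d(\beta_*)+y/k)$ converges weak$^*$ in $L^\infty$ to a
test $\phi_\infty$. For $v\in\mathcal L$ choose $\beta_k$ with
$v_k=k\{\mu_d(\beta_k)-\mu_d(\beta_*)\}\to v$. The Gaussian densities
converge in $L^1$, so along the subsequence
\[
\E_{\beta_k,\sigma/k,h}\phi=\int\phi_k\,dN(v_k,\sigma^2H)\to
\int\phi_\infty\,dN(v,\sigma^2H).
\]
Thus $\phi_\infty$ inherits the level and the power bounds in the linear
model with mean in $\mathcal L$.

The group $y\mapsto cy+v$, with $c>0$ and $v\in\mathcal L$, is solvable
and hence amenable. The Hunt--Stein theorem
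(\citealp[Theorems 8.5.1 and 6.5.1]{LR}; \citealp{BM}) gives an invariant
test whose power at each parameter lies between the infimum and the
supremum of the power of $\phi_\infty$ on the orbit of that parameter. An
invariant test is a scale-invariant function of $Q^Ty$.
\end{proof}

\noindent{\bf Theorem \ref{th:one}.}
\begin{proof}
The stated powers are attained by (\ref{F}) and its known-mean version. If
$h$ is constant on $d$, then $\eta(d;h)=\alpha$. Otherwise apply Lemma
\ref{lem:inv}. For (a) take $\mathcal L=\{0\}$ and $N=n$. For (b), select
two runs with the smallest and the largest value of $h$ in $d$. By (R) we
may take a two-dimensional $\mathcal L$ whose projection on these two
coordinates is onto, and $N=n-2$.

Choose $Q$ so that $Q^THQ=\operatorname{diag}(\kappa_j)$. All $\kappa_j$
lie in $[\hl,\hu]$. If they are equal, the power is at most $\alpha$.
Otherwise, by (\ref{dir}), the best scale-invariant test rejects when
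$\sum a_jz_j^2>0$, where $a_j=k-1/\kappa_j$ and $k$ gives size $\alpha$.
Both signs occur among the $a_j$. Let $r$ be the number of positive ones.
Put $\kappa_j^*=\hu$ if $a_j>0$ and $\kappa_j^*=\hl$ otherwise. For
independent standard normal $Z_j$,
\begin{equation}\label{chain}
\eta(d;h)\le\Prob\Big(\sum a_j\kappa_jZ_j^2>0\Big)
\le\Prob\Big(\sum a_j\kappa_j^*Z_j^2>0\Big)\le\pi_N(r)\le P_N .
\end{equation}
The second inequality holds because $a_j\kappa_j\le a_j\kappa_j^*$. The
third holds because, by (\ref{dir}), the $F$-test is the a.e.\ unique best
scale-invariant test against $\kappa^*$.

Suppose that equality holds throughout in case (b). Then our test is the
$F$-test, which depends on all coordinates, so no $a_j$ is zero. If
$\kappa\ne\kappa^*$, there would be a nonempty open set on which the first
quadratic form in (\ref{chain}) is negative and the second is positive.
Hence $\kappa=\kappa^*$. Each column of $Q$ is therefore supported on the
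runs with $h=\hl$ or on those with $h=\hu$, and both kinds occur.

It follows that $\mathcal L$ is the direct sum of its intersections with
these two coordinate blocks and of the whole block of remaining runs. The
first two summands are nonzero, by the choice of $\mathcal L$. Since
$\dim\mathcal L=2$, there are no remaining runs.
\end{proof}

The next lemma describes the skewness of $f$. Let $t_0=\log(A/B)$ be the
mode. For $v>0$ define $\rho_\pm(v)>0$ by
$f(t_0\pm\rho_\pm)=e^{-v}f(t_0)$, so that
$\rho_\pm'=1/|S(t_0\pm\rho_\pm)|$.

\begin{lem}\label{lem:skew}
If $A>B$, then $0<\rho_+'-\rho_-'\le(A-B)/(AB)$.
\end{lem}
\begin{proof}
By (\ref{score}),
\[
v=\int_0^{1/\rho_\pm'}\frac{Ms\,ds}{AB\mp(A-B)s-s^2}.
\]
The integrand is larger for the upper sign, so $\rho_+'>\rho_-'$. Also,
for $\rho>0$,
\[
\frac1{|S(t_0\pm\rho)|}=\frac{M\coth(\rho/2)\pm(A-B)}{2AB}.
\]
Thus $|S(t_0+\rho)|<|S(t_0-\rho)|$, which gives $\rho_+>\rho_-$. The upper
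bound follows from the same formula, since $\coth$ decreases.
\end{proof}

\noindent{\bf Theorem \ref{th:weights}.}
\begin{proof}
(a) Take $A=(N-r)/2>B=r/2$ and $I(p)=f(F^{-1}(p))$. The tails beyond
$t_0\pm\rho_\pm(v)$ have masses
$p_\pm=f(t_0)\int_v^\infty e^{-s}\rho_\pm'(s)\,ds$, and $p_+>p_-$ by Lemma
\ref{lem:skew}. Each $p<1/2$ is an endpoint of the set
$\{I\ge I(p)\}=[p_-,1-p_+]$. Whichever endpoint it is, $1-p$ lies outside
this set, so $I(1-p)<I(p)$. Hence $\Delta(p)=F^{-1}(p)+F^{-1}(1-p)$ is a
strictly increasing function of $|p-1/2|$.

Let $\epsilon=1-\pi_N(r)$. Since $T_{B,A}\sim-T_{A,B}$, we have
$\delta=F^{-1}(1-\epsilon)-F^{-1}(\alpha)$. Therefore
\[
1-\pi_N(N-r)=F\big(F^{-1}(1-\alpha)-\delta\big)
=F\big(F^{-1}(\epsilon)+\Delta(\alpha)-\Delta(\epsilon)\big).
\]
As $\alpha+\epsilon<1$, the difference $\Delta(\alpha)-\Delta(\epsilon)$
has the sign of $\epsilon-\alpha$. This proves (a).

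(b) Let $r/N\to w\in(0,1)$. The test rejects for large values of a
variable $U$ with null law ${\rm Beta}(r/2,(N-r)/2)$, and its critical
value tends to $w$. Its type II error is the null probability of
$U\le v_N$, where $v_N\to v=w/\{w+b(1-w)\}<w$. Stirling's formula and
Laplace's method give
\[
-\frac2N\log\{1-\pi_N(r)\}\to w\log\frac wv+(1-w)\log\frac{1-w}{1-v}=K(w),
\]
where $K(w)=\log\{w+b(1-w)\}-(1-w)\log b$. This is the exponent familiar
from Stein's lemma. It is strictly concave, vanishes at $0$ and $1$, and
is largest at $\omega$.

The Kullback--Leibler divergence ${\rm KL}(\text{null}\,\|\,
\text{alternative})$ for the $N$ centred Gaussian variables, minimized
over the scale of the alternative, is $NK(r/N)/2$. By data processing,
\[
-(1-\alpha)\log\{1-\pi_N(r)\}\le NK(r/N)/2+\log2 .
\]
So the exponent tends to zero if $w\in\{0,1\}$. Every limit point of
$r_N^*/N$ therefore maximizes $K$.

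(c) Let $\sqrt N\delta\to\ell$ and $r/N\to w$. For $0<w<1$ the central
limit theorem gives
$\pi_N(r)\to\Phi(\ell\sqrt{w(1-w)/2}-\Phi^{-1}(1-\alpha))$. The same limit
holds for $w\in\{0,1\}$, by Pinsker's inequality and the bound
$K(p)\le p(1-p)(e^\delta-1-\delta)$. The limit is uniquely maximized at
$w=1/2$.
\end{proof}

\noindent{\bf Theorem \ref{th:dom}.}
\begin{proof}
The signs of the $z_j$ are independent of their absolute values and free
of the parameters, so we may average $\psi$ over them. Let
$X_j=\log(z_j^2/2)$ and $\mathbf t=(t_j)_j$, and decompose
\[
X=R_0\mathbf 1+R\,\mathbf t+\Xi,\qquad\Xi\perp\mathbf 1,\mathbf t .
\]
Then $\psi$ is a function of $(R,\Xi)$, and the parameter $\theta$ acts by
$R\mapsto R+\theta$. For $\theta=0$ and $\sigma=1$, the $X_j$ have density
proportional to $\exp(x/2-e^x)$. Integrating out $R_0$, the conditional
density of $R$ given $\Xi=\xi$ is proportional to
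\begin{equation}\label{cond}
e^{Ar}G(e^r)^{-M},\qquad G(z)=\sum_je^{\xi_j}z^{t_j},\qquad M=N/2 .
\end{equation}

We use Krein's characterization of Stieltjes functions
\citep[see][Section 3]{KP}. If a function is holomorphic on
$\mathbb C\setminus(-\infty,0]$, nonnegative on $(0,\infty)$, and has
nonpositive imaginary part on the upper half-plane, then it equals
$\int_{[0,1]}(1-u+uz)^{-1}\nu_1(du)$ for a finite positive measure
$\nu_1$. This applies to $1/G$, because the $t_j$ lie in $[0,1]$ and are
not all zero, so that $G$ has positive imaginary part on the upper
half-plane.

Next we use the classical product rule for these functions
\citep[Section 2]{KP}. Since $M$ is an integer,
$\prod_{i=1}^Ma_i^{-1}=\E(\sum_iD_ia_i)^{-M}$ for positive $a_i$, with $D$
uniform on the simplex. Hence
\[
G(z)^{-M}=\int_{[0,1]}(1-u+uz)^{-M}\nu(du)
\]
for a positive measure $\nu$. As (\ref{cond}) is integrable, $\nu$ has no
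atom at $0$ or $1$. For $0<u<1$, the function $e^{Ar}(1-u+ue^r)^{-M}$ is a
multiple of a translate of $f_{A,B}$. So (\ref{cond}) is a location
mixture of $f_{A,B}$.

The characteristic function of $T_{A,B}$ is proportional to
$\Gamma(A+is)\Gamma(B-is)$ and has no zeros. The mixing law is therefore
unique and measurable in $\xi$. Consequently, under $\theta$,
\begin{equation}\label{garble}
(R,\Xi)\sim(T_{A,B}+\theta+Y,\ \Xi),
\end{equation}
where $(Y,\Xi)$ is independent of $T_{A,B}$ and its law is free of
$\theta$. Take $\chi(t)=\E\,\psi(t+Y,\Xi)$.
\end{proof}

Three lemmas are needed for Theorem \ref{th:bal}. By reflection assume
$A>B$, and put
\[
c=\frac{M}{2\sqrt{AB}}>1,\qquad C(l)=\max_a\Prob(a\le T\le a+l).
\]
With $\rho=(\rho_++\rho_-)/2$, we have $C'(2\rho(v))=e^{-v}f(t_0)$. So $C$
is concave on $[0,\infty)$. We extend it as an odd function. We shall
compare $f$ with its symmetric rearrangement, contracted by the factor
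$c$, and then compare that density with $f_{M/2,M/2}$.

The derivative of $a\mapsto\Prob(a\le T\le a+l)$ is positive before a
single point and negative after it. Hence, for $l,W>0$, there is a unique
$a=a(l,W)$ such that $J_1=[a,a+l]$ and $J_2=J_1+W$ have the same
probability $m=m(l,W)$. It solves
\begin{equation}\label{equal}
F(a+l)+F(a+W)-F(a)-F(a+l+W)=0,
\end{equation}
and the two numbers
\[
g_1=f(a+l)-f(a),\qquad g_2=f(a+W)-f(a+W+l)
\]
are positive.

\begin{lem}\label{lem:slope}
$B/A\le g_1/g_2\le A/B$.
\end{lem}
\begin{proof}
For $0\le\chi\le1$ put $q_\chi(\theta)=\E\chi(T+\theta)$, so that
$q_\chi'(0)=\E[\chi(T)S(T)]$. The indicators of $J_1$ and $J_2$ give
slopes $-g_1$ and $g_2$. We first show that
\begin{equation}\label{slopes}
q_\chi(0)=m,\quad\sup_\theta q_\chi(\theta)\le C(l)
\quad\Longrightarrow\quad-g_1\le q_\chi'(0)\le g_2 .
\end{equation}
Choose $\theta>0$ with $\Prob(T+\theta\in J_2)=C(l)$. Let $k_0+k_1S$ agree
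with $L_\theta$ at the endpoints of $J_2$. By (\ref{LR}), $k_1>0$, and
$L_\theta-k_0-k_1S\le0$ exactly on $J_2$. Therefore
\[
q_\chi(\theta)-k_0m-k_1q_\chi'(0)\ge C(l)-k_0m-k_1g_2 ,
\]
which gives the upper bound. The lower bound follows in the same way from
$J_1$, with $\theta<0$ and $k_1<0$.

Now let $G_1,G_2,G_3$ be independent gamma variables with shapes $B$,
$A-B$, $B$. For $J\in\{J_1,J_2\}$ put
\[
q(\theta)=\Prob\Big(\log\frac{e^\theta G_1+G_2}{G_3}\in J\Big).
\]
The logarithm equals $T+\log\{1+(e^\theta-1)Z\}$, where
$T=\log\{(G_1+G_2)/G_3\}$ has density $f$ and is independent of
$Z=G_1/(G_1+G_2)$. Thus $q(0)=m$ and $q\le C(l)$. Since $\E Z=B/A$, the
slope $q'(0)$ is $-Bg_1/A$ for $J_1$ and $Bg_2/A$ for $J_2$.

The variable $T^*=\log\{(G_2+G_3)/G_1\}$ also has density $f$, and it is
independent of $Z^*=G_2/(G_2+G_3)$. Moreover
\[
\frac{e^{-\theta}G_1+G_2}{G_3}=\frac{e^{-(T^*+\theta)}+Z^*}{1-Z^*}.
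\]
Averaging over $Z^*$ shows that $q(-\theta)=q_\chi(\theta)$ for some
$0\le\chi\le1$. Now (\ref{slopes}) gives $Bg_1/A\le g_2$ and
$Bg_2/A\le g_1$.
\end{proof}

\begin{lem}\label{lem:wave}
$m(l,W)\ge\frac12\{C(cW+l)-C(cW-l)\}$.
\end{lem}
\begin{proof}
Equation (\ref{equal}) is symmetric in $l$ and $W$. Let a tilde denote
their exchange, so that $\tilde m=F(a+W)-F(a)$. Put
$D=g_1+g_2=\tilde g_1+\tilde g_2$. Implicit differentiation gives
$\partial_Wa=-g_2/D$ and $\partial_la=-\tilde g_2/D$, whence
\begin{gather*}
\partial_Wm=-\frac{g_1g_2}{D},\qquad
\partial_l\tilde m=-\frac{\tilde g_1\tilde g_2}{D},\\
\partial_lm=\partial_W\tilde m=\frac{f(a+l)f(a+W)-f(a)f(a+l+W)}{D}.
\end{gather*}
By Lemma \ref{lem:slope}, $c^2\tilde g_1\tilde g_2\ge D^2/4\ge g_1g_2$.
Therefore
\[
(\partial_W\mp c\,\partial_l)(m\pm c\,\tilde m)
=\partial_Wm-c^2\partial_l\tilde m\ge0 .
\]
As $W\to0$, we have $m\to C(l)$ and $\tilde m\to0$ uniformly in $l$,
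because $f$ is bounded. Integrating along the lines
$s\mapsto(l\pm c(W-s),s)$, $0<s\le W$, gives
\begin{align}
m+c\,\tilde m&\ge C(l+cW),\label{w1}\\
m-c\,\tilde m&\ge C(l-cW)\qquad\text{if }l\ge cW.\label{w2}
\end{align}
For $0\le x<y$ write $C[x,y]=\{C(y)-C(x)\}/(y-x)$. By concavity this is
nonincreasing in each argument. There are three cases.

\emph{Case $l\ge cW$.} Average (\ref{w1}) and (\ref{w2}).

\emph{Case $W\le l<cW$.} Each of the intervals $[a,a+W]$ and
$[a+l,a+l+W]$ has mass $\tilde m$, and so contains a point where
$f=\tilde m/W$. By unimodality $f\ge\tilde m/W$ on $[a+W,a+l]$. Hence
$m\ge\tilde m\,l/W$, and (\ref{w1}) gives
\[
m\ge l\,C[0,cW+l]\ge l\,C[cW-l,cW+l].
\]

\emph{Case $l<W$.} Here $\tilde m-m=F(a+W)-F(a+l)\le C(W-l)$. Exchanging
$l$ and $W$ in (\ref{w1}) gives $\tilde m+cm\ge C(W+cl)$. Subtracting,
\[
m\ge l\,C[W-l,W+cl]\ge l\,C[cW-l,cW+l],
\]
because $W+cl\le cW+l$.
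\end{proof}

\begin{lem}\label{lem:sym}
Let $T_1$ be symmetric with $\Prob(|T_1|\le t)=C(2ct)$ for $t\ge0$. If
$\Prob(|T_1|>k)=\alpha$, then $\Prob(|T_1+\delta|>k)<\Pi_{2M}$.
\end{lem}
\begin{proof}
Let $f_1$ be the density of $T_1$, let $T_0$ have density
$f_0=f_{M/2,M/2}$, and put $S_i=-(\log f_i)'$. Write $\Pi(\alpha)$ for
$\Pi_{2M}$ at level $\alpha$. We first prove:
\begin{quote}
$(*)$ For each $s$, the ratio $f_1(t)/f_0(t-s)$ is strictly decreasing and
then strictly increasing in $t$.
\end{quote}
At $t=\rho(v)/c$ we have $f_1(t)=ce^{-v}f(t_0)$, so $S_1=c/\rho'$ and
$S_1'=-c^2\rho''/(\rho')^3$. By (\ref{score}),
\[
-M\rho_\pm''=AB(\rho_\pm')^3\mp(A-B)(\rho_\pm')^2-\rho_\pm' .
\]
Put $\epsilon=(\rho_+'-\rho_-')/2$ and average the two equations:
\[
-M\rho''=AB(\rho')^3-\rho'-\rho'\epsilon\,\{2(A-B)-3AB\epsilon\}.
\]
By Lemma \ref{lem:skew}, both $\epsilon$ and the expression in braces are
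positive. Hence $MS_1'<M^2/4-S_1^2$ for $t\ne0$, whereas
$MS_0'=M^2/4-S_0^2$. Also $\rho'>(1/A+1/B)/2$, so $|S_1|<\sqrt{AB}<M/2$.
Thus $\tau=S_0^{-1}\circ S_1$ is bounded and continuous, with $\tau'<1$
off the origin. The logarithmic derivative of the ratio in $(*)$ is
$S_0(t-s)-S_0(\tau(t))$. It has the sign of $t-\tau(t)-s$, which increases
strictly from $-\infty$ to $\infty$. This proves $(*)$. In particular,
$f_1/f_0$ is strictly increasing in $|t|$.

\emph{Case $k\le\delta$.} This monotonicity gives
$\alpha':=\Prob(|T_0|>k)<\alpha$. It also shows that the $f_0$-weighted
average of $f_1/f_0$ over $[\delta-k,\delta+k]$ is at least its average
over $[0,k]$. Therefore
\[
\frac{\Prob(|T_1+\delta|\le k)}{1-\alpha}\ge
\frac{1-\Pi(\alpha')}{1-\alpha'}>\frac{1-\Pi(\alpha)}{1-\alpha},
\]
where the last step uses the strict concavity of $\Pi$.

\emph{Case $k>\delta$.} Put
$R_i(x)=\int_x^{x+\delta}f_i\big/\int_{x-\delta}^xf_i$. Since $f_1/f_0$
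increases and $f_1$ strictly decreases on $(0,\infty)$, we have
$R_0(k)\le R_1(k)<1=R_0(0)$. Choose $k'\in(0,k]$ with $R_0(k')=R_1(k)$,
and put $s=k-k'$ and $\alpha'=\Prob(|T_0|>k')$.

For some $w>0$, the function $f_1-wf_0(\cdot-s)$ has integral zero on both
$[k-\delta,k]$ and $[k,k+\delta]$. It vanishes inside each of these
intervals, so by $(*)$ it is positive outside their union. Integrating it
over $[k,\infty)$ gives $\alpha>w\alpha'$. With
$s_1=\min(s,k-\delta)\ge0$, we also get
\[
\frac{1-\alpha}2\ge\int_{s_1}^kf_1\ge w\int_{s_1}^kf_0(t-s)\,dt
\ge w\,\frac{1-\alpha'}2 .
\]
Hence $w<1$ and $\alpha=w\alpha'+(1-w)\alpha''$ with $\alpha''\in(0,1]$.
By symmetry of the densities and the choice of $k'$ and $w$,
\[
\Prob(|T_1+\delta|>k)-\alpha=\int_{k-\delta}^kf_1-\int_k^{k+\delta}f_1
=w\{\Pi(\alpha')-\alpha'\}.
\]
So $\Prob(|T_1+\delta|>k)=w\Pi(\alpha')+(1-w)\alpha''$. This is at most
$\Pi(\alpha)$, by concavity and $\alpha''\le\Pi(\alpha'')$. The inequality
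is strict: either $\alpha''<1$ and $\alpha''<\Pi(\alpha'')$, or
$\alpha''=1\ne\alpha'$ and strict concavity applies.
\end{proof}

\noindent{\bf Theorem \ref{th:bal}.}
\begin{proof}
Choose $l$ with $C(l)=1-\alpha$, and take $W=2\delta$ and $J=J_1+\delta$.
Then $\Prob(T\pm\delta\in J)=m$ and $\Prob(T\in J)\le1-\alpha$. Since
$L_\delta$ increases and $L_{-\delta}$ decreases, there are $k_\pm>0$ such
that $k_+L_\delta+k_-L_{-\delta}=1$ at both endpoints of $J$. By convexity
in $u$, this function is at most $1$ exactly on $J$.

Let $q(\theta)$ be the acceptance probability of any level-$\alpha$ test.
Then
\[
k_+q(\delta)+k_-q(-\delta)-q(0)\ge(k_++k_-)m-\Prob(T\in J).
\]
As $q(0)\ge1-\alpha$, we get $\max\{q(\delta),q(-\delta)\}\ge m$. Finally,
Lemmas \ref{lem:wave} and \ref{lem:sym}, with $k=l/(2c)$, give
\[
m\ge\Prob(|T_1+\delta|\le k)>1-\Pi_{2M}.\qedhere
\]
\end{proof}

\noindent{\bf Theorem \ref{th:two}.}
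\begin{proof}
The powers of the $F$-tests follow from (\ref{F}) and its known-mean
version. We may assume that $h$ is not constant on $d$.

(a) Put $t_j=\log\{h(x_j)/\hl\}/\delta\in[0,1]$. Up to scale, the
alternatives are $\theta=\pm\delta$ in Theorem \ref{th:dom}. By that
theorem and Lemma \ref{lem:inv} with $\mathcal L=\{0\}$, it suffices to
bound the power of tests based on $T_{A,B}+\theta$, where $A+B=n/2$. If
$A\ne B$, Theorem \ref{th:bal} gives $\eta<\Pi_n$. If $A=B$, the
Neyman--Pearson lemma gives $\eta\le\Pi_n$.

Suppose that $\eta=\Pi_n$, so $A=B$. Let $\psi$ be a scale-invariant
level-$\alpha$ test with the largest average power at $\pm\delta$. Its
average power is $\Pi_n$, so $\chi(t)=\E\,\psi(t+Y,\Xi)$ equals
$1\{|t|>k\}$ a.e. As $0\le\psi\le1$, almost surely
$\psi(t+Y,\Xi)=1\{|t|>k\}$ for a.e.\ $t$. Thus $\Xi$ determines $Y$. By
(\ref{garble}), the density (\ref{cond}) is then a single translate of
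$f_{A,B}$, so $G$ is affine. Hence every $t_j$ is $0$ or $1$, and $A=B$
means that $d$ is balanced.

(b) Choose two distinct support points, and let $\mathcal L$ be spanned by
their indicator vectors. A basis of $\mathcal L^\perp$ consists of
contrasts within these two groups and of the coordinates of the other
runs. Lemma \ref{lem:inv} therefore reduces the problem to the known-mean
problem for $d$ with one run deleted at each chosen point. The proof of
(a), which also holds for two runs, gives $\eta\le\Pi_{n-2}$.

Equality requires the reduced design to be balanced for every chosen pair.
Then the sum of the two deleted values $t_j$ is the same for all pairs.
With three or more support points this would make $h$ constant on $d$. So
there are two support points, and $d$ is balanced.

(c) Lemma \ref{lem:inv} with $\mathcal L=\{0\}$ holds for every mean
function, and so does the upper bound in (a).
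\end{proof}

\noindent{\bf Corollary \ref{cor}.}
\begin{proof}
Uniformly in $x$, $\log h_\pm=\pm g/\sqrt n+O(1/n)$. In particular $g$ is
continuous. Replace $h_\pm$ by $\exp(\pm g/\sqrt n)$. The
Kullback--Leibler divergence between the old and the new joint law is
$O(1/n)$, uniformly in $d,\beta,\sigma$. By Pinsker's inequality every
power changes by $O(n^{-1/2})$.

Apply Theorem \ref{th:two}(c) with $\delta=(\max g-\min g)/\sqrt n$,
adding or discarding one run if $n$ is odd. Both guaranteed powers lie
between $\Pi_{n-2}$ and $\Pi_n$, or between $\Pi_{n-3}$ and $\Pi_{n+1}$.

Passing from $N$ to $N+2$ multiplies $f_{N/4,N/4}(t)$ by $1/\cosh(t/2)$
and renormalizes it. The total variation distance is thus at most
\[
\epsilon_N=\E\{1-1/\cosh(T/2)\}\le\E T^2/8=O(1/N).
\]
Multiplying the optimal test for $N+2$ by $\alpha/(\alpha+\epsilon_N)$
gives a level-$\alpha$ test for $N$. Hence $\Pi_{N+2}-\Pi_N\le O(1/N)$.
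The limit follows from the convergence of $\sqrt{N/8}\,T_{N/4,N/4}$ to
$N(0,1)$.
\end{proof}

\noindent{\bf Proposition \ref{pr:nec}.}
\begin{proof}
Choose $x$ with $h_+(x)=b^p$, $h_-(x)=b^{-q}$ and $p\ne q$. Choose
integers $k\ge1$ and $j$ with $j$ strictly between $kp$ and $kq$. For
large even $n$, take $k$ runs at $x$, $n/2-j$ runs at $\xu$ and the others
at $\xl$.

Consider unit vectors that vanish on the runs at $x$ and have squared norm
$u$ on those at $\xu$. There the densities (\ref{dir}) equal
$c_\pm L_{\pm\delta}$, with $L$ given by (\ref{LR}) for $A=B=n/4$, and
\[
c_+=b^{(j-kp)/2},\qquad c_-=b^{(kq-j)/2}.
\]
For $d_0$ the guaranteed power is $\Pi_n$, and
$\cosh(\delta/2)^{-n/2}\le\Lambda\le\cosh(n\delta/4)$.

If $p<q$, then $c_\pm>1$. Reject on two spherical caps of null probability
$\alpha/2$, centred at such vectors with $u=0$ and $u=1$. As $\alpha\to0$,
the powers are asymptotic to $\alpha c_\pm\cosh(n\delta/4)$, whereas
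$\Pi_n\le\alpha\cosh(n\delta/4)$.

If $p>q$, then $c_\pm<1$. Accept on a cap of null probability $1-\alpha$,
centred at such a vector with $u=1/2$. As $\alpha\to1$, the type II errors
are asymptotic to $(1-\alpha)c_\pm\cosh(\delta/2)^{-n/2}$, whereas
$1-\Pi_n\ge(1-\alpha)\cosh(\delta/2)^{-n/2}$.
\end{proof}

\noindent{\bf Proposition \ref{pr:sharp}.}
\begin{proof}
Fix $0<\epsilon<\min(1,n-\nu)/2$. Take $n/2-1$ runs at each of $0$ and
$1$, and one run at each of $\epsilon$ and $1-\epsilon$. Let $y_1,y_2$ be
observed at $0$ and $y_3$ at $\epsilon$. Consider the event
\[
\max_{i:\,x_i>1/2}\big|y_i-y_1-(x_i/\epsilon)(y_3-y_1)\big|>k\,|y_1-y_2| .
\]
Its probability does not depend on $\beta$ or $\sigma$. Fix $k$ so that
its null probability is at most $\alpha/2$. Reject if this event or its
mirror image under $x\mapsto1-x$ occurs.

Let $\gamma=\delta$, $\beta=0$ and $\sigma=1$. Condition on $y_1,y_2,y_3$
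and bound the density of each $y_i$ by $e^{-\delta x_i/2}$. The type II
error is at most
\[
\E\big(2k|y_1-y_2|\big)^{n/2}\prod_{x_i>1/2}e^{-\delta x_i/2}
=O\big(e^{-\delta(n-2\epsilon)/4}\big).
\]
By symmetry the same bound holds for $\gamma=-\delta$. On the other hand
$f_{\nu/4,\nu/4}(t)\asymp e^{-\nu|t|/4}$, so
$1-\Pi_\nu\asymp e^{-\delta\nu/4}$. The claim follows from
$n-2\epsilon>\nu$.
\end{proof}

\end{document}
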